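# Vertices of two-row and hook modules for the symmetric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In odd characteristic $p$ we determine the vertices of all Specht modules and all simple modules labelled by two-row partitions. This follows from a theorem on partitions with fewer than $p$ rows. We also complete the determination of the vertices of hook Specht modules, and prove the VIGRE conjecture on the complexity of Specht modules whenever the $p$-quotient has an empty component.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of odd characteristic $p$. We write $S^\lambda$ and $D^\lambda$ for the Specht modules and simple modules of $k\mathfrak S_n$.

### Previous results

Vertices of these modules are known in blocks of abelian defect, for modules of height zero, and for simple Specht modules [DL]. Wildon [W2] and Giannelli [Gi] gave general lower bounds for Specht modules. See [GLW] for a survey. For our two families, the best further results are as follows.

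* **Two rows.** Wildon [W2] found the vertices of $S^{(n-2,2)}$. Danz [Da] treated $D^{(n-j,j)}$ for $j<p(p+1)/2$, as well as the completely splittable modules.
* **Hooks.** The vertices of $S^{(n-r,1^r)}$ are known when $p\nmid n$ [W1]. When $p\mid n$, the only case settled beyond dimension arguments is that of Giannelli, Lim and Wildon [GLW], where $r=p$, $n/p\equiv1\pmod p$ and $n/p\not\equiv1\pmod{p^2}$. The classification for the *simple* modules $D^{(n-r,1^r)}$, $r<p$, was completed by Danz and Giannelli [DG].

### New results

**Theorem A.** *Let $\lambda=(\lambda_1,\lambda_2)$ be a partition of $n$. Let $q$ be the least power of $p$ not dividing $\lambda_1-\lambda_2+1$. Let $x>y$ be the remainders of $\lambda_1+1$ and $\lambda_2$ modulo $q$, in some order. Then a Sylow $p$-subgroup of*
$$\mathfrak S_{x-y-1}\times\mathfrak S_y\times\mathfrak S_y\times\mathfrak S_{n+1-x-y}$$
*is a vertex of both $S^\lambda$ and $D^\lambda$.*

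For example, take $p=3$ and $\lambda=(29,21)$. The vertex is a Sylow subgroup of $\mathfrak S_{17}\times\mathfrak S_3\times\mathfrak S_3\times\mathfrak S_{27}$, and it has index $3$ in a defect group.

For a partition $\lambda$ with at most $m$ parts, put $\beta_i=\lambda_i+m-i$ for $1\le i\le m$. Call $\lambda$ *uniform of level $a$* if every difference $\beta_i-\beta_j$ with $i<j$ has $p$-adic valuation $a$. For $m=2$ every partition is uniform, and Theorem A is the case $m=2$ of the next result.

**Theorem B.** *Let $2\le m<p$. Let $\lambda\vdash n$ be uniform of level $a$, and let $\gamma$ be its $p^{a+1}$-core. Then every nonzero quotient of $S^\lambda$ has as a vertex a Sylow $p$-subgroup of*
$$H_\lambda=\mathfrak S_{n-|\gamma|}\times\prod_{i=1}^m(\mathfrak S_{\gamma_i-\gamma_{i+1}})^{i},\qquad \gamma_{m+1}=0.$$
*Its complexity is the $p$-weight of $\lambda$.*

In particular, if the $\beta_i$ are distinct modulo $p$, the vertices of $S^\lambda$ and $D^\lambda$ are the defect groups. The complexity statement extends Jiang's results for short second rows [Ji] to all two-row simple modules in odd characteristic.

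**Theorem C.** *If $p\mid n$, then every hook Specht module $S^{(n-r,1^r)}$ has a Sylow $p$-subgroup of $\mathfrak S_n$ as a vertex.*

The Georgia VIGRE group conjectured that the complexity of $S^\lambda$ equals the $p$-weight exactly when the diagram of $\lambda$ is not built from $p\times p$ squares. Hemmer [He] proved that such diagrams give smaller complexity. The converse was known for weight less than $p$ and some families with empty core [L1], for hooks [L2], and for simple Specht modules [DL].

**Theorem D.** *If some component of the $p$-quotient of $\lambda$ is empty, then the complexity of $S^\lambda$ is the $p$-weight of $\lambda$.*

This covers all partitions with fewer than $p$ rows, fewer than $p$ columns, or fewer than $p/2$ diagonal boxes. We do not settle the conjecture when all $p$ components are nonempty.

### Method

Danz and Giannelli [DG] bound a vertex from below by finding a coefficient that vanishes on all proper relative traces to an elementary abelian subgroup. They then use the wreath product structure of the Sylow subgroups. We apply this idea to $\operatorname{End}_k(M)$ in place of $M$. For hooks, the coefficient is a trace on a Brauer quotient. For Theorem B, it is replaced by a cohomological functor, which we compute using the general linear group.

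## 2. Background

**Relative traces.** The Brauer quotient of a module $X$ at a $p$-subgroup $P$ is
$$X(P)=X^P\Big/\sum_{Q<P}\operatorname{Tr}_Q^P X^Q.$$
By Higman's criterion, $M$ is relatively $Q$-projective if and only if $\mathrm{id}_M$ is a relative trace from $Q$. A vertex of an indecomposable module $M$ therefore contains a conjugate of every $P$ with $\operatorname{End}_k(M)(P)\ne0$. It also contains a conjugate of a vertex of each indecomposable summand of any restriction of $M$.

**The abacus** [JK, §2.7]. We regard the $\beta_i$ as beads on an abacus with $p$ runners. A *ribbon* is a rim $p$-hook, and its *height* is its number of rows minus one. Adding a ribbon moves a bead from $b$ to a vacant position $b+p$. The height is the number of beads passed.

A *chain* from $\mu$ to $\lambda$ is a sequence of ribbon additions leading from $\mu$ to $\lambda$. Its height is the sum of the heights of its ribbons. The parity of this height depends only on $\mu$ and $\lambda$.

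A block of weight $w$ has a Sylow subgroup of $\mathfrak S_{pw}$ as a defect group, so its modules have complexity at most $w$. If $\lambda$ has fewer than $p$ parts, then $S^\lambda$ has simple head $D^\lambda$. Its other composition factors are $D^\mu$ with $\mu\rhd\lambda$ and the same $p$-core.

**The general linear group.** Let $V=k^m$ and $G=GL(V)$. Write $\Delta(\lambda)$ and $\nabla(\lambda)$ for the Weyl and dual Weyl modules, and $V^{(1)}$ for the Frobenius twist. We use three standard facts.

* $\operatorname{Ext}^i_G(\Delta(\lambda),\nabla(\mu))$ is $k$ if $i=0$ and $\lambda=\mu$, and is zero otherwise. Tensor products and summands of modules with good filtrations have good filtrations [Jz, II.4].
* $S^\lambda\cong\operatorname{Hom}_G(\Delta(\lambda),V^{\otimes n})\subseteq V^{\otimes n}$. This is the kernel intersection theorem [Ja, 17.18].
* The map $k\mathfrak S_n\to\operatorname{End}_G(V^{\otimes n})$ is surjective. The same holds over the ring $\mathcal O$ of Witt vectors of $k$ [DP].

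## 3. A functor that kills relative traces

Let $U=k^p$ be the natural permutation module of $\mathfrak S_p$. On $\Lambda^\bullet U$, let $\partial$ be contraction with the augmentation, and let $\sigma$ be multiplication by the sum of the basis vectors. Both differentials are exact. We have $\Lambda^pU=\mathrm{sgn}$, and $\Lambda^iU$ is projective for $0<i<p$.

Put $d=2p-2$. Let $K$ be the following complex, in degrees $0,\dots,d-1$:
$$\Lambda^{p-1}U\xrightarrow{\partial}\cdots\xrightarrow{\partial}\Lambda^1U\xrightarrow{\sigma\partial}\Lambda^1U\xrightarrow{\sigma}\cdots\xrightarrow{\sigma}\Lambda^{p-1}U.$$
Join successive copies of $K$ by the map $\partial\sigma$, which factors through $\mathrm{sgn}$. This gives a periodic injective resolution $J$ of $\mathrm{sgn}$.

Fix $w\ge1$, and put $B=\mathfrak S_p^{\,w}$ and $W=B\rtimes\mathfrak S_w$. With the Koszul sign rule, $K^{\otimes w}$ is a complex of $kW$-modules. For a $kB$-module $N$, define
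$$F^i(N)=H^i\big((K^{\otimes w}\otimes N)^B\big).$$
Short exact sequences give long exact sequences for $F$. If $N$ is a $kW$-module, then $F^i(N)$ is a $k\mathfrak S_w$-module, and the map $\operatorname{End}_B(N)\to\operatorname{End}_k(F^i(N))$ is $\mathfrak S_w$-equivariant.

Call $N$ *thin* if it is killed by the antisymmetrizer $\sum_{g\in\mathfrak S_p}\mathrm{sgn}(g)g$ of each factor of $B$. If $m<p$ and $pw\le n$, every subquotient of $V^{\otimes n}$ is thin.

**Lemma 3.1.** *Let $N$ be a thin $kW$-module. Suppose that $F^i(N)$ has an indecomposable summand with vertex $R\le\mathfrak S_w$. Then $N$ has complexity $w$ over $B$, and some indecomposable summand of $N$ has a vertex of order at least $p^w|R|$.*

*Proof.* Since $\Lambda^{p-1}U$ is projective, every $\mathfrak S_p$-invariant of $\Lambda^{p-1}U\otimes N$ is a norm. Its image in $\mathrm{sgn}\otimes N$ is then a norm, which vanishes because $N$ is thin. So the maps joining the copies of $K$ induce zero in $(J^{\otimes w}\otimes N)^B$. Hence, naturally in thin $kB$-modules,
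$$H^j(B,\mathrm{sgn}\otimes N)\cong\bigoplus_{a_1,\dots,a_w\ge0}F^{\,j-d(a_1+\dots+a_w)}(N).\tag{1}$$
This proves the assertion about complexity.

For the second assertion we may assume that $N$ is indecomposable, with vertex $Q$. Write $\mathrm{id}_N=\operatorname{Tr}_Q^W f$, and put
$$f'=\operatorname{Tr}_Q^{QB}f=\operatorname{Tr}_{Q\cap B}^Bf.$$
Then $\mathrm{id}_{F^i(N)}=\operatorname{Tr}_{QB/B}^{\mathfrak S_w}F^i(f')$. Therefore $|QB/B|\ge|R|$ and $F^i(f')\ne0$.

By (1), $f'$ has rank at least $\binom{j+w-1}{w-1}$ on $H^{i+dj}(B,\mathrm{sgn}\otimes N)$. The group $Q\cap B$ is elementary abelian, of some rank $e\le w$. Since $f'$ is a trace from this group, its action factors through $H^{i+dj}(Q\cap B,N)$, which has dimension $O(j^{e-1})$. Thus $e=w$, and $|Q|\ge p^w|R|$. ∎

## 4. Computing the functor

Put $\Omega^i=\Lambda^iV\otimes\mathrm{Sym}^{p-i}V$. The $\mathfrak S_p$-coinvariants of $\Lambda^iU\otimes V^{\otimes p}$ are identified with $\Omega^i$ by
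$$(u_1\wedge\dots\wedge u_i)\otimes(v_1\otimes\dots\otimes v_p)\longmapsto v_1\wedge\dots\wedge v_i\otimes v_{i+1}\cdots v_p,$$
where $u_1,\dots,u_p$ is the permutation basis. For $0<i<p$, the norm identifies coinvariants with invariants.

Under this identification $\partial$ becomes the Koszul differential, which is exact, and $\sigma$ becomes the de Rham differential. By Cartier's theorem (see [FS, §4]), $(\Omega^\bullet,\sigma)$ has cohomology $V^{(1)}$ in degrees $0$ and $1$, and none elsewhere. It follows that
$$H^i\big((J\otimes V^{\otimes p})^{\mathfrak S_p}\big)\cong
\begin{cases}\Lambda^pV&i=0,\\ V^{(1)}&i>0,\ i\equiv p-2\text{ or }p-1\pmod d,\\0&\text{otherwise.}\end{cases}\tag{2}$$

The next lemma is a homological form of the Murnaghan–Nakayama rule, valid for any $m$. Related Ext groups were computed by Chałupnik [Ch].

**Lemma 4.1.** *Let $\lambda,\mu$ have at most $m$ parts, with $|\lambda|=|\mu|+pv$. Then*
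$$\dim\operatorname{Ext}^i_G\big(\Delta(\lambda),(V^{(1)})^{\otimes v}\otimes\nabla(\mu)\big)$$
*is the number of chains of height $i$ from $\mu$ to $\lambda$.*

*Proof.* Let $H^\bullet(\xi)$ denote derived induction of a weight $\xi$ from the Borel subgroup. Record $\xi$ by the sequence $b_j=\xi_j+m-j$. By [Jz, II.5.4]:

* if $b_j=b_{j+1}$, then $H^\bullet(\xi)=0$;
* if $0<b_{j+1}-b_j<p$, and $\xi'$ is obtained by interchanging these entries, then $H^i(\xi)\cong H^{i-1}(\xi')$.

Take $\xi=\mu+p\varepsilon_j$, and sort its sequence by moving the increased entry to the left. The two rules apply at every step. If the new position is occupied, the cohomology vanishes. Otherwise moving the bead adds a ribbon, of height $h$ say, to give a partition $\nu$. By Kempf's vanishing theorem, the only cohomology is then $\nabla(\nu)$ in degree $h$.

The weights of $V^{(1)}$ are the $p\varepsilon_j$. By the tensor identity, $V^{(1)}\otimes\nabla(\mu)$ is therefore an iterated extension, in the derived category, of these objects $\nabla(\nu)[-h]$.

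Iterate this and apply $\operatorname{RHom}_G(\Delta(\lambda),-)$. We obtain an iterated extension with one term $k[-i]$ for each chain of height $i$ from $\mu$ to $\lambda$. All these heights have the same parity, so the connecting maps vanish. ∎

Let $\lambda\vdash n$ have $p$-core $\kappa$ and weight $w\ge1$. Embed $W\times\mathfrak S_{|\kappa|}$ in $\mathfrak S_n$, and put
$$\widetilde M=\operatorname{Hom}_{\mathfrak S_{|\kappa|}}(S^\kappa,M).$$
Since $S^\kappa$ is simple and projective, this functor is exact and $\widetilde M$ is a summand of $M{\downarrow_W}$. We abbreviate $F^i(\widetilde M)$ to $F^iM$.

The module $\operatorname{Hom}_{\mathfrak S_{|\kappa|}}(S^\kappa,V^{\otimes|\kappa|})$ has a good filtration and has the character of $\nabla(\kappa)$. It is therefore $\nabla(\kappa)$. For a bounded-below complex $X$ of $G$-modules, put
$$\Psi^i(X)=H^i\operatorname{RHom}_G(\Delta(\lambda),X\otimes\nabla(\kappa)).$$
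Let $L$ be a bounded-below complex of projective $k\mathfrak S_p$-modules, and put $L_V=(L\otimes V^{\otimes p})^{\mathfrak S_p}$. The terms of $L_V$ have good filtrations, so
$$H^i\big((L^{\otimes w}\otimes\widetilde{S^\lambda})^B\big)\cong\Psi^i(L_V^{\otimes w}).\tag{3}$$

**Proposition 4.2.** *Suppose that $m<p$. Put $t=w(p-1)$, and let $h(\lambda)$ be the greatest height of a chain from $\kappa$ to $\lambda$. Then $F^iS^\lambda=0$ for $i>t+h(\lambda)$. Moreover, as $k\mathfrak S_w$-modules,*
$$F^{t+h(\lambda)}S^\lambda\cong\operatorname{Ext}_G^{h(\lambda)}\big(\Delta(\lambda),(V^{(1)})^{\otimes w}\otimes\nabla(\kappa)\big).$$

*Proof.* Here $\Lambda^pV=0$. By (2), the cohomology of $K_V$ consists of $V^{(1)}$ in degrees $p-2$ and $p-1$. So each $H^j(K_V^{\otimes w})$ is a sum of copies of $(V^{(1)})^{\otimes w}$. The highest one occurs for $j=t$ and is a single copy. On it, $\mathfrak S_w$ permutes the factors without signs, since $p-1$ is even.

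By Lemma 4.1, the spectral sequence
$$\Psi^i\big(H^j(K_V^{\otimes w})\big)\Longrightarrow\Psi^{i+j}(K_V^{\otimes w})$$
is supported in $i\le h(\lambda)$ and $j\le t$. Its corner term survives and is the only term of its total degree. Now apply (3). ∎

## 5. Proof of Theorem B

Throughout this section $2\le m<p$, and $M$ is a nonzero quotient of $S^\lambda$. It is indecomposable because it has a simple head. If $w=0$, then $M$ is projective and $H_\lambda$ is a $p'$-group. So we assume $w\ge1$.

### 5.1. Beads on distinct runners

In this subsection, suppose that the $\beta_i$ are distinct modulo $p$.

**Lemma 5.1.** *Exactly one chain from $\kappa$ to $\lambda$ has height $h(\lambda)$, and*
$$h(\lambda)=(m-1)w-\sum_{i<j}\left\lfloor\frac{\beta_i-\beta_j}{p}\right\rfloor.\tag{4}$$

*Proof.* Write $\beta_i=r_i+pa_i$ with $0\le r_i<p$, so that $\sum a_i=w$. Bead $i$ visits the positions $X_i=\{r_i,r_i+p,\dots,\beta_i\}$.

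Each time bead $i$ passes another bead, record the pair $(i,x)$, where $x$ is the position of the other bead. No pair is recorded twice. So the height of a chain is at most the number of pairs $(i,x)$ with
$$r_i<x<\beta_i,\qquad x\in X_j\text{ for some }j\ne i.$$

Perform the moves in increasing order of their starting positions. When bead $i$ crosses $x\in X_j$, bead $j$ has then made all its moves starting below $x$ and no others. So bead $j$ is at $x$, and this chain attains the bound.

Conversely, consider a chain attaining the bound, and two moves with starting positions $y<x\le y+p$. If $x=y+p$, the moves involve the same bead, so the move from $y$ comes first. If $x<y+p$, then $x$ must be occupied during the move from $y$, so again that move comes first. Consecutive starting positions differ by at most $p$, since $x-p$ is a starting position whenever $x\ge p$ is one. Hence the whole order is forced.

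For $i<j$, let $\delta$ be $1$ if $r_i<r_j$ and $0$ otherwise. The two beads contribute
$$2a_j+\delta=a_i+a_j-\lfloor(\beta_i-\beta_j)/p\rfloor$$
pairs. Summing gives (4). ∎

**Lemma 5.2.** *If $[S^\lambda:D^\mu]\ne0$ and $\mu\ne\lambda$, then $h(\mu)<h(\lambda)$.*

*Proof.* By the Jantzen–Schaper formula [Ma, §5.2], $D^\mu$ occurs in some $S^\nu$ with $\nu\rhd\lambda$, where $\nu$ is obtained by replacing two beads $\beta_i>\beta_j$ with $\beta_i+c$ and $\beta_j-c$ for some $c>0$. By iteration, it suffices to show that this replacement increases the sum in (4).

The partitions $\nu$ and $\lambda$ have the same core. So we can name the two old beads $b,b'$ in such a way that
$$\beta_i+c=b+pu,\qquad \beta_j-c=b'-pu,\qquad u\ge1.$$
If $b=\beta_i$, the gap between the two beads increases by $2pu$. If $b=\beta_j$, then $pu$ lies strictly between the old and new gaps. In both cases the term for this pair strictly increases.

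For any other bead $x$, put $g(y)=\lfloor|y-x|/p\rfloor$. On integers $y\not\equiv x\pmod p$, the difference $g(y+p)-g(y)$ equals $-1$, $0$ or $1$ according as $y<x-p$, $x-p<y<x$ or $y>x$. It is therefore nondecreasing. Since $b>b'-pu$, we get
$$g(b+pu)-g(b)\ge g(b')-g(b'-pu).$$
So the total of the remaining terms does not decrease. ∎

**Proposition 5.3.** *We have $F^iM=0$ for $i>t+h(\lambda)$, and $\dim F^{t+h(\lambda)}M=1$.*

*Proof.* Use downward induction on dominance. Write $M=S^\lambda/M_0$. By induction and Lemma 5.2, $F^i$ vanishes on each composition factor of $M_0$ for $i\ge t+h(\lambda)$, and hence on $M_0$. Thus $F^iM\cong F^iS^\lambda$ in this range. Apply Proposition 4.2 and Lemmas 4.1 and 5.1. ∎

### 5.2. Beads on one runner

Now suppose that all $\beta_i\equiv r\pmod p$, where $0\le r<p$. Then
$$\kappa=(p-1)(m-1,\dots,1,0)+(r^m),\qquad\lambda=\kappa+p\nu,$$
where $\nu\vdash w$ has beads $(\beta_i-r)/p$.

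**Proposition 5.4.** *We have $F^iM=0$ for $i>t$, and $F^tM$ is a nonzero quotient of $S^\nu$.*

*Proof.* No bead ever passes another, so $h(\lambda)=0$. The module $\nabla(\kappa)$ is a determinant twist of the Steinberg module. It is simple over the first Frobenius kernel, and $\Delta(\lambda)\cong\Delta(\nu)^{(1)}\otimes\nabla(\kappa)$ [Jz, II.3.18–3.19]. Proposition 4.2 therefore gives
$$F^tS^\lambda\cong\operatorname{Hom}_G(\Delta(\nu),V^{\otimes w})\cong S^\nu.$$

Write $M=S^\lambda/M_0$ and use downward induction on dominance. The composition factors of $M_0$ are $D^{\kappa+p\eta}$ with $\eta\rhd\nu$. Hence $F^iM_0=0$ for $i>t$, and $D^\nu$ is not a composition factor of $F^tM_0$. The long exact sequence gives the required vanishing, together with an exact sequence
$$F^tM_0\to S^\nu\to F^tM\to0.$$
The first map cannot be surjective. ∎

### 5.3. The lower bound

Let $\lambda$ be uniform of level $a$, and let $Q$ be a vertex of $M$. We show by induction on $a$ that $|Q|\ge|H_\lambda|_p$. Note that $\widetilde M$ is thin, and that $\kappa_i-\kappa_{i+1}<p$ for all $i$.

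Suppose that $a=0$. Then $\gamma=\kappa$. A one-dimensional module has a Sylow vertex, so Proposition 5.3 and Lemma 3.1 give
$$|Q|\ge p^w|\mathfrak S_w|_p=|\mathfrak S_{pw}|_p=|H_\lambda|_p.$$

Suppose that $a>0$. Then $\lambda=\kappa+p\nu$, where $\nu$ is uniform of level $a-1$. Proposition 5.4, Lemma 3.1 and induction give $|Q|\ge p^w|H_\nu|_p$. If $\bar\gamma$ is the $p^a$-core of $\nu$, then $\gamma=\kappa+p\bar\gamma$. For $0\le c<p$ we have $|\mathfrak S_{c+pu}|_p=p^u|\mathfrak S_u|_p$. Applying this to each factor gives $|H_\lambda|_p=p^w|H_\nu|_p$, as required.

In both cases Lemma 3.1 also shows that $M$ has complexity $w$.

### 5.4. The upper bound

Put $q=p^{a+1}$ and $g=|\gamma|$. Let $s_i$ be the remainder of $\beta_i$ modulo $q$. The $s_i$ are the beads of $\gamma$, and their differences all have valuation $a$.

By Donkin's description of the blocks of the Schur algebra $S(m,g)$ [Do], a partition in the block of $\gamma$ has its beads congruent modulo $q$ to the $s_i$, in some order. The only such partition of $g$ is $\gamma$. So this block is semisimple.

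Let $e$ be its block idempotent. Then $eV^{\otimes g}\cong\Delta(\gamma)\otimes S^\gamma$, and $S^\gamma$ is simple by [DP]. Taking the $\gamma$-weight space shows that $S^\gamma$ is the Young module $Y^\gamma$.

Write $\gamma=\sum_j p^j\gamma(j)$ with each $\gamma(j)$ $p$-restricted. By Grabmeier's theorem (see [Er]), $Y^\gamma$ has as a vertex a Sylow subgroup of $\prod_j(\mathfrak S_{p^j})^{|\gamma(j)|}$. The numbers $\gamma(j)_i-\gamma(j)_{i+1}$ are the base-$p$ digits of $\gamma_i-\gamma_{i+1}$. Hence this vertex is a Sylow subgroup of $\prod_i(\mathfrak S_{\gamma_i-\gamma_{i+1}})^i$.

Lift $e$ to a central idempotent over $\mathcal O$. By [DP], its action on tensor space is given by an element $\epsilon\in\mathcal O\mathfrak S_g$. In characteristic zero, $\epsilon$ projects tensor space onto its $\gamma$-isotypic component.

Put $H=\mathfrak S_g\times\mathfrak S_{n-g}$. On $V^{\otimes n}$, and hence on its subquotient $M$, the element $\epsilon$ acts as an idempotent $H$-endomorphism. As a $k\mathfrak S_g$-module, $\epsilon M$ is a sum of copies of $S^\gamma$. Thus $\epsilon M\cong S^\gamma\boxtimes X$ for some $X$, and $\epsilon M$ is relatively $H_\lambda$-projective.

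The endomorphism $\operatorname{Tr}_H^{\mathfrak S_n}(\epsilon)$ acts on the Specht lattice $S^\lambda_{\mathcal O}$ by a scalar $z$. Let $f^{\lambda/\gamma}$ denote the number of standard tableaux of shape $\lambda/\gamma$. Taking traces and using the Frobenius and Aitken determinant formulas gives
$$z=\binom ng\frac{f^\gamma f^{\lambda/\gamma}}{f^\lambda}
=\det\left[\binom{\beta_i}{s_j}\right]\prod_{i<j}\frac{s_i-s_j}{\beta_i-\beta_j}.$$
The product is a $p$-adic unit. By Lucas's theorem, the matrix is congruent modulo $p$ to $\left[\binom{s_i}{s_j}\right]$. This is unitriangular once the $s_i$ are sorted. So $z$ is a unit.

It follows that $\operatorname{Tr}_H^{\mathfrak S_n}(\epsilon)$ is an automorphism of $M$. It factors through $\operatorname{Ind}_H^{\mathfrak S_n}(\epsilon M)$, so $M$ is relatively $H_\lambda$-projective. Together with §5.3, this proves Theorem B. ∎

Theorem A follows on taking $m=2$, where $\gamma=(x-1,y)$.

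## 6. Proof of Theorem C

For a nonempty set $A$, put
$$Z_r(A)=\ker(\partial:\Lambda^rkA\to\Lambda^{r-1}kA).$$
This has dimension $\binom{|A|-1}{r}$. For $|A|=n$, the module $M=Z_r(A)$ is $S^{(n-r,1^r)}$ [GLW, §5].

Write $n=pw$ and $r=ps+r_0$, with $0\le r_0<p$ and $0\le s<w$. If $w=1$, then $p\nmid\dim M$ and the result follows. So assume $w\ge2$.

Partition $A$ into sets $A_1,\dots,A_w$ of size $p$, and let $E_i$ be generated by a $p$-cycle on $A_i$. For $I\subseteq[w]=\{1,\dots,w\}$, put $E_I=\prod_{i\in I}E_i$ and $A_I=\bigcup_{i\in I}A_i$. Let $\omega_I$ be the wedge of the elements of $A_I$. Put $E=E_{[w]}$.

**Brauer quotients.** Let $I$ be a proper subset of $[w]$. Wedging with a point outside $A_I$ is an $E_I$-equivariant contracting homotopy of $(\Lambda^\bullet kA,\partial)$. Consequently $M$ is a permutation $kE_I$-module, and $M(E_I)$ is the module of $r$-cycles in
$$(\Lambda^\bullet kA)(E_I)=\bigoplus_{T\subseteq I}\omega_T\wedge\Lambda^\bullet k(A\setminus A_I).$$
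The differential is $\pm\partial$ on each summand. Hence
$$M(E_I)=\bigoplus_{T\subseteq I}\omega_T\wedge Z_{r-p|T|}(A\setminus A_I).\tag{5}$$
For $f\in\operatorname{End}_E(M)$, let $\tau_{I,T}(f)$ be the trace of the $(T,T)$ block of the map induced by $f$ on (5).

A permutation module for a group of order $p$ is the sum of a trivial module and a free module. Every endomorphism of a free module has trace zero. So an endomorphism of such a permutation module has the same trace as its Brauer quotient. Apply this to $E_j$, and use transitivity of Brauer quotients for permutation modules. If $j\notin I$ and $I\cup\{j\}\ne[w]$, we obtain
$$\tau_{I,T}=\tau_{I\cup\{j\},T}+\tau_{I\cup\{j\},T\cup\{j\}}.\tag{6}$$

**An invariant functional.** When $I=[w]\setminus\{i\}$, the summand indexed by $T$ in (5) is zero unless $|T|=s$. For $|T|=s$ and $i\notin T$, write $\tau^i_T=\tau_{[w]\setminus\{i\},T}$.

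Let $j\ne i$. Apply (6) to $I=[w]\setminus\{i,j\}$ in the two possible ways. Only one term survives each time, so
$$\tau^i_T=\tau_{[w]\setminus\{i,j\},\,T\setminus\{j\}}=\tau^j_{(i\,j)T}.$$
The moves $(i,T)\mapsto(j,(i\,j)T)$ connect all such pairs. Hence all the $\tau^i_T$ are equal to a single functional $\tau$. Conjugation by $E\rtimes\mathfrak S_w$ permutes the $\tau_T^i$, so it fixes $\tau$. Moreover,
$$\tau(\mathrm{id})=\binom{p-1}{r_0}\ne0.$$

**Vanishing on traces.** Let $P\le E\rtimes\mathfrak S_w$ be a Sylow $p$-subgroup of $\mathfrak S_n$. Let $Q$ be a maximal subgroup of $P$, and let $f\in\operatorname{End}_Q(M)$.

If $E\le Q$, then $\tau(\operatorname{Tr}_Q^Pf)=p\,\tau(f)=0$.

Otherwise some $E_j$ is not contained in $Q$. Choose $i\ne j$ and put $I=[w]\setminus\{i\}$. Then $QE_I=P$, so
$$\operatorname{Tr}_Q^Pf=\operatorname{Tr}_{Q\cap E_I}^{E_I}f.$$
This acts as zero on $M(E_I)$, so $\tau$ again vanishes on it.

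Thus $\tau$ induces a nonzero functional on $\operatorname{End}_k(M)(P)$, and $P$ is a vertex of $M$. ∎

## 7. Proof of Theorem D

Let $\lambda\vdash n$ have core $\kappa$ and weight $w\ge1$. We now take $m=\dim V\ge n$, and keep the notation $\Psi$ from §4.

**Step 1: a vanishing statement.** Display $\kappa$ on an abacus with a bead on every runner. Each runner gives one addable ribbon. Its height is the number of runners whose last bead comes later. So these $p$ ribbons have distinct heights.

Let $\mu^\circ$ be obtained by adding the ribbon on a runner where the quotient of $\lambda$ is empty, and let $j$ be the height of this ribbon. There is no chain from $\mu^\circ$ to $\lambda$. Conjugating partitions preserves complexity and replaces $j$ by $p-1-j$. We may therefore assume that $1\le j\le p-1$.

Put $Y=\nabla(p-j,1^j)$. We claim that
$$\Psi^\bullet\big(Y\otimes(V^{(1)})^{\otimes(w-1)}\big)=0.\tag{7}$$
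Consider a factor $\nabla(\mu)$ in a good filtration of $Y\otimes\nabla(\kappa)$. By Lemma 4.1, it contributes only if there is a chain from $\mu$ to $\lambda$. In that case $\mu/\kappa$ is a ribbon, of height $h$ say, occupying $h+1$ rows and $p-h$ columns. The Littlewood–Richardson rule forces $j+1\le h+1$ and $p-j\le p-h$. Hence $h=j$ and $\mu=\mu^\circ$, a contradiction. This proves (7).

It follows that $\Psi$ vanishes on every bounded-below complex whose cohomology modules are sums of copies of $Y\otimes(V^{(1)})^{\otimes(w-1)}$.

**Step 2: cutting the resolution.** Let $L$ be the part of $J$ starting at the first occurrence of $\Lambda^jU$, renumbered to begin in degree $0$. It is an injective resolution of $Z=\partial\Lambda^{j+1}U$.

The complex $X=L_V$ consists of copies of a complex $C^0\to\dots\to C^{d-1}$, joined by a map $\phi:C^{d-1}\to C^0$. The image of $\phi$ is $\partial\Omega^{j+1}\cong Y$, by the usual Koszul description of hook Schur modules. For $j=p-1$ this uses the surjectivity of $\sigma:\Omega^{p-1}\to\Omega^p$.

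Let $X'$ be the quotient of $X$ by the copy of $Y$ in degree $0$. Put
$$\overline C=(C^0/Y\to C^1\to\dots\to C^{d-2}\to\ker\phi),\qquad
\overline X=\bigoplus_{a\ge0}\overline C[-ad].$$
By (2), $\overline C$ has cohomology $V^{(1)}$ in two adjacent degrees and none elsewhere. All nonzero cohomology modules of $X'$ and $\overline X$ are also $V^{(1)}$.

Let $X''\subseteq X'$ be obtained by replacing every $C^{d-1}$ with $\ker\phi$. Both $X'/X''$ and the kernel of the surjection $X''\to\overline X$ are direct sums of shifts of $Y$. By Step 1 and the Künneth formula, we can therefore replace the factors of $X'^{\otimes w}$ by $\overline X$, one at a time, without changing $\Psi$. Hence
$$\Psi^i(X'^{\otimes w})\cong\bigoplus_{a_1,\dots,a_w\ge0}\Psi^{\,i-d(a_1+\dots+a_w)}(\overline C^{\otimes w}).$$
Lemma 4.1 and the corner argument of Proposition 4.2 show that $\Psi^{i_0}(\overline C^{\otimes w})\ne0$ for some $i_0$. Thus
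$$\dim\Psi^{i_0+du}(X'^{\otimes w})\ge\binom{u+w-1}{w-1}\qquad(u\ge0).\tag{8}$$

**Step 3: growth.** The kernel of $X^{\otimes w}\to X'^{\otimes w}$ is filtered by the $w$ complexes
$$X^{\otimes a}\otimes Y\otimes X'^{\otimes(w-1-a)},\qquad 0\le a<w.$$
Their degree-$i$ terms are sums of $O(i^{w-2})$ modules from a fixed finite list. On each module in that list, $\Psi^\bullet$ has finite total dimension, since Schur algebras have finite global dimension. So $\Psi^i$ of the kernel has dimension $O(i^{w-2})$.

By (3),
$$\Psi^i(X^{\otimes w})\cong H^i\big(B,Z^{\otimes w}\otimes\widetilde{S^\lambda}\big).$$
By (8), the dimension of this space is not $O(i^{w-2})$. Therefore $S^\lambda$ has complexity at least $w$, and so exactly $w$. ∎
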